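\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
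\newcommand{\Oc}{\mathcal O}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\wf}{\mathfrak w}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\title{Toric Mirror Symmetry over the Sphere Spectrum\\ for Arbitrary Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
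\maketitle

\begin{abstract}
Bai and Hu lifted the coherent-constructible correspondence to the sphere spectrum for smooth projective fans. We remove both hypotheses. For every fan, stacky or not, equivariant quasi-coherent sheaves embed symmetric monoidally into sheaves of spectra with singular support in the FLTZ skeleton. We determine the image, which is everything exactly when the fan is smooth. In all cases the whole sheaf category is symmetric monoidally equivalent to equivariant ind-coherent sheaves. De-equivariantization extends Kuwagaki's theorem from $\CC$ to every regular noetherian ring. In contrast, we show that the non-equivariant ind-coherent statement is false over the sphere spectrum for every singular toric scheme.
\end{abstract}

\tableofcontents

\section{Introduction}

The coherent-constructible correspondence describes sheaves on a toric variety $X_\Sigma$ by sheaves on the real vector space $M_\RR$ spanned by the character lattice. Its equivariant form is due to Fang--Liu--Treumann--Zaslow \cite{FLTZ}, who categorified a theorem of Morelli \cite{Mor}. For a complete complex toric variety, they identified equivariant perfect complexes with compactly supported constructible sheaves whose singular support lies in
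\[
\Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}(M+\sigma^\perp)\times(-\sigma)\subseteq M_\RR\times N_\RR=T^*M_\RR .
\]
The non-equivariant form, on the torus $M_\RR/M$, goes back to Bondal \cite{Bon} and was developed in \cite{Tre,Vai,Zho,She}. Kuwagaki \cite{Kuw} proved it for all toric varieties over $\CC$, and for a class of toric stacks, with ind-coherent sheaves on the algebraic side.

Both sides make sense over the sphere spectrum $\Sph$. The main theorem of Bai and Hu \cite{BH} is that, for a \emph{smooth projective} fan, there is a symmetric monoidal equivalence\footnote{The displayed definition of $\Lambda_\Sigma$ in \cite{BH} has $\sigma^\vee$ in place of $\sigma^\perp$. The arguments there use the set written above.}
\[
\kappa:\QCoh([X_\Sigma/\TT])\xrightarrow{\ \simeq\ }\Shv_{\Lambda_\Sigma}(M_\RR;\Sp).
\]
Their proof uses smoothness for full faithfulness, and a moment polytope for monoidality and for the description of the image. They leave general fans aside \cite[Remark 1.2.2]{BH}. In this note we treat all fans.

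\subsection{What is proved here?}

Fix a nonzero connective commutative ring spectrum $R$; the main case is $R=\Sph$. Let $\Sigma$ be a stacky fan in the sense of \cite{Kuw} (Definition \ref{def:fan}), and let $\Xc_\Sigma$ be the quotient of the associated toric stack over $R$ by its torus. For an ordinary fan, $\Xc_\Sigma=[X_\Sigma/\TT]$. We write $\Shv_{\Lambda_\Sigma}(M_\RR)$ for the category of sheaves of $R$-modules with singular support in $\Lambda_\Sigma$. It makes no difference whether constructibility is imposed, as in \cite{BH}, or not (Proposition \ref{prop:KS}).

\begin{mainthm}\label{A}
Let $\Sigma$ be any stacky fan. Convolution makes $\Shv_{\Lambda_\Sigma}(M_\RR)$ a symmetric monoidal category, whose unit is the skyscraper at the origin exactly when $\Sigma$ is complete. There is a fully faithful, colimit-preserving, symmetric monoidal functor
\[
\kappa:\QCoh(\Xc_\Sigma)\longrightarrow\Shv_{\Lambda_\Sigma}(M_\RR)
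\]
with the following properties.
\begin{enumerate}
\item It identifies perfect complexes with the dualizable objects of the target, and these generate its image under colimits. If $\Sigma$ is complete, they are the objects with compact support and perfect stalks.
\item It is an equivalence if and only if $\Sigma$ is smooth.
\item The target is the closure of the image under limits and colimits in $\Shv(M_\RR)$.
\end{enumerate}
\end{mainthm}
\begin{proof}
See Propositions \ref{prop:glue} and \ref{prop:ff}, Corollary \ref{cor:closed}, and Theorems \ref{thm:global} and \ref{thm:image}.
\end{proof}

For a singular fan the algebraic side must therefore be enlarged. Call a quasi-coherent sheaf \emph{coherent} if it is almost perfect and has finite Tor-amplitude over $R$. Over a field these are the bounded complexes with coherent cohomology. Over $\Sph$ one cannot ask for bounded homotopy groups, since the structure sheaf does not have them. Write $\IndCoh$ for the ind-completion of the category $\Coh$ of coherent sheaves.

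\begin{mainthm}\label{B}
For every stacky fan $\Sigma$ there is a symmetric monoidal equivalence
\[
\bigl(\Shv_{\Lambda_\Sigma}(M_\RR),*\bigr)\simeq\bigl(\IndCoh(\Xc_\Sigma),\otimes^!\bigr).
\]
It sends a compact object $F$ to a coherent sheaf whose weight $m$ part on the chart of $\sigma$ is $\Gamma_c(m-\sigma^{\vee,\circ},F)$. For perfect $\Ec$, it sends $\kappa(\Ec)$ to $\Ec\otimes\omega_{\Xc_\Sigma}$.
\end{mainthm}
\begin{proof}
Combine Theorems \ref{thm:global} and \ref{thm:tensor}.
\end{proof}

Here $\omega_{\Xc_\Sigma}$ is given on each chart by the ideal of the toric boundary. The product $\otimes^!$ is characterized algebraically. It is $\Ec\otimes\Ec'\otimes\omega^{-1}$ for a smooth fan, and in general it is the unique structure for which $!$-pullback to a toric resolution is symmetric monoidal.

Next we forget some or all of the equivariance. A subgroup $M'\subseteq M$ determines a toric stack $\Yc\to\Xc_\Sigma$, and $\Lambda_\Sigma$ descends to $\overline\Lambda_\Sigma\subseteq T^*(M_\RR/M')$. For an ordinary fan and $M'=M$ we have $\Yc=X_\Sigma$.

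\begin{mainthm}[Theorem \ref{thm:noneq}]\label{C}
There is a fully faithful symmetric monoidal functor
\[
\overline\kappa:\QCoh(\Yc)\longrightarrow\Shv_{\overline\Lambda_\Sigma}(M_\RR/M'),
\]
which is an equivalence if and only if $\Sigma$ is smooth. If $R$ is a regular noetherian discrete ring, for example $\ZZ$ or any field, then $\Shv_{\overline\Lambda_\Sigma}(M_\RR/M')\simeq\IndCoh(\Yc)$ for every $\Sigma$.
\end{mainthm}

In view of Theorem \ref{B}, one would expect the last equivalence to hold over $\Sph$ too. It does not.

\begin{mainthm}[Theorem \ref{thm:fail}]\label{D}
Let $\Sigma$ be an ordinary fan and $R=\Sph$. The categories $\IndCoh(X_\Sigma)$ and $\Shv_{\overline\Lambda_\Sigma}(M_\RR/M)$ are equivalent, by any functor, if and only if $\Sigma$ is smooth.
\end{mainthm}

The obstruction is built from the classes $\alpha_1\in\pi_{2\ell-3}\Sph$ for all large primes $\ell$.

\subsection{Sources and techniques}

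\begin{rem}[Comparison with earlier results]
Over $\CC$, the non-equivariant equivalence in Theorem \ref{C} is the main theorem of \cite{Kuw}. It is also noted there that convolution matches the $!$-tensor product; see the account in \cite[Section 2]{BW}. The last sentence of Theorem \ref{A}(1) lifts the main theorem of \cite{FLTZ}. Over $\Sph$, Theorems \ref{A} and \ref{B} and the first part of Theorem \ref{C} were known for smooth projective fans \cite{BH}. We use the constructions of Bai and Hu, but not their main theorem or Kuwagaki's.

Kuwagaki and Zhang \cite{KZ}, building on work of Vaintrob, treat arbitrary fans with spectral coefficients in a different problem. They compare sheaves with singular support in $M_\RR\times|\Sigma|$ with almost quasi-coherent sheaves on a Novikov toric scheme. Proposition \ref{prop:glue} is a form of their gluing theorem, and we include a short proof.
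\end{rem}

\begin{rem}[Ideas taken from the literature]
Projectors given by convolution with cones, the half-space transform of Section \ref{sec:half}, and the classical version of the estimate in Proposition \ref{prop:estimate} come from \cite{KS,Tam,GS}. Kuwagaki applied such projectors to toric gluing. Proposition \ref{prop:local} is a relative of the propagation result \cite[Proposition 5.2.1]{KS}. Compact objects are studied through corepresentatives of stalks in \cite{Nad,Zho}, and the modules corresponding to these corepresentatives are the conic modules of commutative algebra; see \cite{FMS}. De-equivariantization follows \cite{She,BH}.
\end{rem}

\begin{rem}[Strategy]
Besides $\kappa$ we use a functor $\Psi$ in the opposite direction, which on each chart records the stalks at lattice points. Away from the lattice, a sheaf with singular support in the skeleton of a cone is locally glued from sheaves attached to proper faces. This gives two orthogonality statements. The first shows that $\Psi$ is fully faithful on compact objects, and the second finds the image of $\kappa$. On the algebraic side, bounds on weights replace the bounds on homotopy groups that are unavailable over $\Sph$. Such weight bounds require equivariance, which explains the difference between Theorems \ref{B} and \ref{D}.
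\end{rem}

\subsection{Conventions}

\begin{notation}[Categories]
Categories are $\infty$-categories, and $\map$ denotes a mapping spectrum. A \emph{thick} subcategory is a stable subcategory closed under retracts, and a \emph{localizing} subcategory is a stable subcategory closed under colimits. The compact objects of $\Cc$ form $\Cc^\omega$. If a set of compact objects generates $\Cc$, it generates $\Cc^\omega$ as a thick subcategory.
\end{notation}

\begin{notation}[Sheaves]
Let $N$ be a lattice of rank $n$ with dual $M$, and put $V=M_\RR$. Elements of $N_\RR$ are linear forms on $V$, and $C^\circ$ is the relative interior of a convex set $C$. Sheaves take values in $\Mod_R$, and we use the six operations of \cite{Vol}. Equivalences of sheaves on $V$ are detected on stalks. For a locally closed $Z$, we write $F_Z$ for the extension by zero of $F|_Z$, and $E_Z$ for that of the constant sheaf on a module $E$. A basis of $V$ identifies $\omega_V$ with $R_V[n]$. Convolution is $F*G=+_!(F\boxtimes G)$. Its unit is $R_{\{0\}}$ and its internal Hom is $\iHom$. Translation by $x$ is $T_x=R_{\{x\}}*-$.
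\end{notation}

\section{Combinatorial model}

\subsection{Stacky fans}

\begin{defn}\label{def:fan}
A \emph{stacky fan} consists of a map of lattices $\beta:\widehat N\to N$ with finite cokernel and a finite fan $\widehat\Sigma$ in $\widehat N_\RR$ on whose support $\beta_\RR$ is injective. The images $\sigma$ of the cones $\widehat\sigma$ form a fan $\Sigma$, and we denote the whole datum by $\Sigma$. An ordinary fan is the case $\beta=\mathrm{id}$. Put
\[
N_\sigma=\beta(\widehat N\cap\RR\widehat\sigma),\qquad
L_\sigma=\{x\in V:\langle x,N_\sigma\rangle\subseteq\ZZ\},\qquad
\Lambda_\Sigma=\bigcup_{\sigma\in\Sigma}L_\sigma\times(-\sigma).
\]
We call $\Sigma$ \emph{smooth} if each $\sigma$ is spanned by a basis of $N_\sigma$, and \emph{complete} if $|\Sigma|=N_\RR$.
\end{defn}

For an ordinary fan $L_\sigma=M+\sigma^\perp$. In general $M\subseteq L_\sigma\subseteq L_\tau$ when $\tau$ is a face of $\sigma$. For a ray $\rho$, let $v_\rho\in\rho$ be the generator of $N_\rho$. We write $\sigma$ also for the fan of faces of $\sigma$, and $\partial\sigma$ for the fan of proper faces.

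\begin{notation}\label{not:u}
When a cone $\sigma$ is fixed we put $\gamma=\sigma^\vee$. A subset $U\subseteq V$ is \emph{$\gamma$-invariant} if $U+\gamma\subseteq U$. A \emph{sector} is an open set
\[
U=\{x:v_\rho(x)>a_\rho\text{ for every ray }\rho\text{ of }\sigma\},\qquad a_\rho\in\QQ .
\]
For example, $x+\gamma^\circ$ is a sector if $x$ is rational. For a face $\tau$ of $\sigma$, the letter $u$ denotes an element of $M\cap(\gamma\cap\tau^\perp)^\circ$. Then $\tau^\vee=\bigcup_{k\ge0}(\gamma-ku)$, and the same holds for the interiors.
\end{notation}

\subsection{Graded modules}\label{sec:graded}

The lattice $M_\sigma=L_\sigma/\sigma^\perp$ is dual to $N_\sigma$. Order it by $m\le m'$ if $m'-m\in\gamma$. This poset is directed and its intervals are finite. We use the same letter for an element of $L_\sigma$ and its class. Equip
\[
\Qc_\sigma=\Fun(M_\sigma,\Mod_R)
\]
with Day convolution, and call the values $\Ec_m$ the \emph{weight spaces} of $\Ec$.

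For a face $\tau$, left Kan extension along the surjection $M_\sigma\to M_\tau$ is given by $(\Ec|_\tau)_m=\colim_k\Ec_{m+ku}$. Its right adjoint is fully faithful, and we regard $\Qc_\tau$ as a subcategory of $\Qc_\sigma$.

If $I\subseteq V$ is a difference of two $\gamma$-invariant sets, let $R\langle I\rangle\in\Qc_\sigma$ be the functor which is constant with value $R$ on $I$ and zero elsewhere. The objects $P_m=R\langle m+\gamma\rangle$ are invertible compact generators, and $P_m$ corepresents evaluation at $m$. The right adjoint of evaluation at $m$ sends $E$ to the functor $I_m(E)$ which is constant with value $E$ on $\{m'\le m\}$ and zero elsewhere.

Every $\Ec$ is a colimit of objects $E\otimes P_m$, and a limit of objects $I_m(E)$. If $\Ec$ vanishes outside $\{m\ge c\}$, it is left Kan extended from that set, so only $m\ge c$ are needed in the colimit. Dually, if $\Ec$ vanishes outside $\{m\le c\}$, only $m\le c$ are needed in the limit.

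\section{Toric geometry}

We first recall the combinatorial description of quasi-coherent sheaves. We then find generators for the coherent ones.

\subsection{Quasi-coherent sheaves}

Let $\widehat M$ be dual to $\widehat N$. The flat toric scheme $X_{\widehat\Sigma}$ is glued from the affine schemes $\Spec R[\widehat\sigma^\vee\cap\widehat M]$, and $\widehat\TT=\Spec R[\widehat M]$ acts on it. Put $\Xc_\Sigma=[X_{\widehat\Sigma}/\widehat\TT]$.

\begin{rec}[{\cite[Proposition 3.3.1 and Remark 3.3.2]{BH}}]\label{rec:qcoh}
For any fan there are symmetric monoidal equivalences
\[
\QCoh(\Xc_\sigma)\simeq\Qc_\sigma,\qquad \QCoh(\Xc_\Sigma)\simeq\lim_{\sigma\in\Sigma^\op}\Qc_\sigma ,
\]
compatible with pullback from $\QCoh(B\widehat\TT)\simeq\Fun(\widehat M,\Mod_R)$. The module underlying $\Ec\in\Qc_\sigma$ is $\bigoplus_{m\in\widehat M}\Ec_m$. Here we apply the cited result to $\widehat\Sigma$, use $\widehat M/(\widehat M\cap\widehat\sigma^\perp)=M_\sigma$, and extend scalars to $R$. The equivalence is obtained by linearizing the graded sets $(m+\widehat\sigma^\vee)\cap\widehat M$ with their free monoid actions. It is therefore natural for all inclusions of cones, and in particular for subdivisions.
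\end{rec}

By pushforward, we regard $\Qc_\sigma$ as the subcategory of $\QCoh(\Xc_\Sigma)$ of modules over an idempotent algebra $\Oc_\sigma$. Let $\Perf(\Xc_\Sigma)$ be the category of dualizable objects.

\begin{lem}\label{lem:rigid}
The category $\QCoh(\Xc_\Sigma)$ is compactly generated, with compact objects $\Perf(\Xc_\Sigma)$.
\end{lem}
\begin{proof}
This is Thomason's argument. The unit is compact because the limit over $\Sigma^\op$ is finite. So dualizable objects are compact, and it suffices to show that they generate. We induct on the number of cones. Let $\sigma$ be maximal and $\Sigma'=\Sigma\setminus\{\sigma\}$, so that
\[
\QCoh(\Xc_\Sigma)=\Qc_\sigma\times_{\QCoh(\Xc_{\partial\sigma})}\QCoh(\Xc_{\Sigma'}).
\]
The kernel of the localization $\Qc_\sigma\to\QCoh(\Xc_{\partial\sigma})$ is generated by the twists of the Koszul complex on a finite set of nonzero generators of the monoid $\{m\ge0\}$. These extend by zero to dualizable objects generating the kernel of restriction to $\Xc_{\Sigma'}$. If $\Ec$ is dualizable on $\Xc_{\Sigma'}$, then by \cite[Theorem 2.1]{Nee} the restriction of $\Ec\oplus\Ec[1]$ to $\Xc_{\partial\sigma}$ lifts to a compact, hence dualizable, object of $\Qc_\sigma$. So $\Ec\oplus\Ec[1]$ extends to a dualizable object on $\Xc_\Sigma$. The two families together generate.
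\end{proof}

\begin{rem}[Lifting functionals]\label{rem:lift}
The lemma says that $\QCoh(\Xc_\Sigma)$ is rigid, so the pairing $\Gamma(\Xc_\Sigma,-\otimes-)$ makes it self-dual \cite[Chapter 1, Section 9]{GR}. Let $\Cc$ be a presentable module over it. It follows that composition with $\Gamma(\Xc_\Sigma,-)$ identifies $\QCoh(\Xc_\Sigma)$-linear colimit-preserving functors $\Cc\to\QCoh(\Xc_\Sigma)$ with $R$-linear colimit-preserving functors $\Cc\to\Mod_R$.
\end{rem}

\subsection{Coherent sheaves}

\begin{defn}\label{def:coh}
A quasi-coherent sheaf on a quotient of $X_{\widehat\Sigma}$ is \emph{coherent} if its pullback to each $\Spec R[\widehat\sigma^\vee\cap\widehat M]$ is an almost perfect module which has finite Tor-amplitude over $R$.
\end{defn}

Coherent sheaves form a thick subcategory. To study it we filter by torus orbits. Put
\[
Z_\tau=\fib\Bigl(\Oc_\tau\to\lim_{\tau'\in(\partial\tau)^\op}\Oc_{\tau'}\Bigr)\in\Qc_\tau .
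\]
Removing one maximal cone at a time shows that $\Oc_\sigma$ has a finite filtration whose graded pieces are the $Z_\tau$, for $\tau$ a face of $\sigma$.

The weight space $(Z_\tau)_m$ vanishes unless $m\in-\tau^\vee$. Over a field, this is the standard computation of the local cohomology of a normal monoid algebra \cite[Section 6.3]{BrH}. In general $(Z_\tau)_m$ is the base change of a finite spectrum, and a finite spectrum that is acyclic over every field is zero.

\begin{thm}\label{thm:coh}
The objects $R\langle U\rangle$, for $U$ a sector, generate $\Coh(\Xc_\sigma)$ as a thick subcategory of $\Qc_\sigma$. For every $\Sigma$, the mapping spectra in $\Coh(\Xc_\Sigma)$ are perfect $R$-modules.
\end{thm}
\begin{proof}
Let $\mathcal T$ be the thick subcategory generated by the $R\langle U\rangle$. Each $R\langle U\rangle$ is flat over $R$. For $R=\Sph$ it is a connective module with finitely generated homotopy groups over a noetherian ring spectrum, hence almost perfect \cite[Proposition 7.2.4.17]{HA}. By base change, $\mathcal T\subseteq\Coh(\Xc_\sigma)$.

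A finite intersection of sets $\{m\ge m_i\}$ is the set of lattice points of a sector. By Mayer--Vietoris, $\mathcal T$ therefore contains $R\langle I\rangle$ for every finitely generated upward closed set $I$. Monomial ideals are finitely generated, so $\mathcal T$ contains the twisted structure sheaves of orbit closures
\[
J_{\tau,m}=R\langle m+(\gamma\cap\tau^\perp)\rangle .
\]

For $c\in M_\sigma$, let $\Bc_c\subseteq\Qc_\sigma$ consist of the $\Ec$ such that, for every face $\tau$, the object $\Ec\otimes Z_\tau$ vanishes in all weights outside $c-\tau^\vee$. These localizing subcategories increase with $c$, and $P_c\in\Bc_c$. So every compact object lies in some $\Bc_c$. Now fix a coherent $\Ec$, of Tor-amplitude $\le a$ over $R$.

\emph{Step 1: $\Ec$ lies in some $\Bc_c$, and each $\Ec|_\tau$ has perfect weight spaces and vanishes outside a translate of $\tau^\vee$.}
The functors $\Ec\mapsto(\Ec\otimes Z_\tau)_m$ are finite limits, of finitely many shapes, of filtered colimits of evaluation functors. So they preserve Tor-amplitude $\le a$ and lower connectivity by at most a constant $d\ge0$. By choosing homogeneous generators of the lowest homotopy group repeatedly, we find for every $b$ a compact $\Ec_b$ and a map $\Ec_b\to\Ec$ with $b$-connective cofiber. Take $b>a+d$, and take $c$ with $\Ec_b\in\Bc_c$. For $m\notin c-\tau^\vee$, the module $(\Ec\otimes Z_\tau)_m$ is $(a+1)$-connective and of Tor-amplitude $\le a$, hence zero. The same argument shows that $(\Ec|_\tau)_m$ vanishes whenever $(\Ec_b|_\tau)_m$ does. Finally, $(\Ec|_\tau)_m$ is almost perfect and of finite Tor-amplitude over $R$, hence perfect.

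\emph{Step 2: $\map(\Ec,-)$ preserves colimits on every $\Bc_c$.}
An object $\Ec'\in\Bc_c$ has a natural finite filtration with graded pieces $\Ec'\otimes Z_\tau$, and
\[
\map(\Ec,\Ec'\otimes Z_\tau)=\map_{\Qc_\tau}(\Ec|_\tau,\Ec'\otimes Z_\tau).
\]
On the right, the source vanishes outside some $\{m\ge c'\}$ and the target vanishes outside $\{m\le c\}$. So this mapping spectrum may be computed after restriction to the finite interval $[c',c]\subseteq M_\tau$. A functor with perfect values on a finite poset is compact, which proves the claim. If $\Ec'$ is also coherent, both functors have perfect values, and $\map(\Ec,\Ec')$ is perfect. Taking a finite limit over $\Sigma^\op$ gives the second assertion of the theorem.

\emph{Step 3: $\Ec\in\mathcal T$.}
Choose $c$ with $\Ec\in\Bc_c$. Let $\mathcal L$ be the localizing subcategory generated by all $J_{\tau,m}$ with $m\le c$. The functor $\Ec\otimes Z_\tau$ on $M_\tau$ is the filtered colimit of its truncations to the finite intervals $[c',c]$. Hence it lies in the localizing subcategory generated by the objects
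\[
R\langle m+\tau^\perp\rangle=\colim_kJ_{\tau,m-ku},\qquad m\in L_\sigma\cap(c-\tau^\vee).
\]
For such $m$ we have $m-ku\le c$ in $M_\sigma$ when $k$ is large. Thus $\Ec\in\mathcal L$.

By Step 1, the finitely many $J_{\tau,0}$ lie in some $\Bc_{c_0}$, and so $\mathcal L\subseteq\Bc_{c+c_0}$. By Step 2, both $\Ec$ and the generators of $\mathcal L$ are compact in $\mathcal L$. Therefore $\Ec$ lies in the thick subcategory generated by the $J_{\tau,m}$.
\end{proof}

\section{Constructible sheaves}

This section constructs the functors $\kappa$ and $\Psi$. The facts we need about convolution all follow from testing sheaves on closed half-spaces.

\subsection{Convolution and half-spaces}\label{sec:half}

Let $C$ be a relatively open convex set and $E$ an $R$-module. If $C'\subseteq C$ is nonempty, open and convex, then $\Gamma_c(C',E)\to\Gamma_c(C,E)$ is an equivalence. Consequently, for any linear form $\xi$,
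\begin{equation}\label{eq:V}
\Gamma_c(C\cap\{\xi\ge t\},E)=0\quad\text{unless $\xi\ge t$ on all of $C$.}
\end{equation}

\begin{defn}
For $F\in\Shv(V)$, put
\[
\dir(F)=\{\xi\in N_\RR:\Gamma_c(\{\xi\ge t\},F)\neq0\text{ for some }t\in\RR\}.
\]
A map is a \emph{$\xi$-equivalence} if its cofiber $C$ satisfies $\xi\notin\dir(C)$.
\end{defn}

\begin{lem}\label{lem:dir}
If $\dir(F)=\emptyset$, then $F=0$. Moreover $\dir(F*G)\subseteq\dir(F)\cap\dir(G)$.
\end{lem}
\begin{proof}
Pull $F$ back along the coordinate $y$ to $\{(y,x,\xi):\xi(y)\ge\xi(x)\}$, and $!$-push it forward to a sheaf $\mathcal RF$ on $V\times N_\RR$. The stalk of $\mathcal RF$ at $(x,\xi)$ is $\Gamma_c(\{\xi\ge\xi(x)\},F)$. For fixed $(y,x)$, the set of allowed $\xi$ is all of $N_\RR$ if $y=x$, and a closed half-space otherwise. By \eqref{eq:V} and base change,
\begin{equation}\label{eq:inv}
\mathrm{pr}_{V!}\,\mathcal RF\simeq F[-n].
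\end{equation}
This proves the first claim. For the second, $\Gamma_c(\{\xi\ge t\},F*G)$ is the compactly supported cohomology of a sheaf on $V$ with stalks $\Gamma_c(\{\xi\ge t-\xi(y)\},F)\otimes G_y$.
\end{proof}

\subsection{Gluing idempotents}

\begin{rec}[{\cite[Proposition 4.2.1 and Section 4.3]{BH}}]\label{rec:omega}
For a closed polyhedron $i:Z\to V$, put $\omega_Z=i_!i^!\omega_V$. This is a lax symmetric monoidal functor from polyhedra, with inclusions and Minkowski sum, to $(\Shv(V),*)$. It is symmetric monoidal on the subcategory of points and full-dimensional polyhedra. For the latter, $\omega_Z\simeq R_{Z^\circ}[n]$. The module $\Gamma_c(V,\omega_Z)$ is naturally the homology of $Z$.
\end{rec}

In particular $e_\sigma=\omega_{\sigma^\vee}$ is an idempotent algebra. Put
\[
e_\Sigma=\lim_{\sigma\in\Sigma^\op}e_\sigma,\qquad z_\sigma=\fib(e_\sigma\to e_{\partial\sigma}),\qquad
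\Dc_\Sigma=\{F\in\Shv(V):\dir(F)\subseteq|\Sigma|\}.
\]
As for $\Oc_\sigma$, the object $e_\sigma$ has a finite filtration whose graded pieces are the $z_\tau$, for $\tau$ a face of $\sigma$.

\begin{prop}\label{prop:glue}
The algebra $e_\Sigma$ is idempotent, and $\Dc_\Sigma$ is its category of modules. It equals $R_{\{0\}}$ exactly when $\Sigma$ is complete. The functor $F\mapsto(F*e_\sigma)_\sigma$ is a symmetric monoidal equivalence $\Dc_\Sigma\simeq\lim_{\Sigma^\op}\Dc_\sigma$, with inverse $(F_\sigma)\mapsto\lim F_\sigma$. Finally,
\[
z_\sigma\simeq R_{-\sigma^\vee}[n-\dim\sigma].
\]
\end{prop}
\begin{proof}
If $\xi\notin\sigma$, then $\xi$ is unbounded below on $\gamma$, so $\xi\notin\dir(e_\sigma)$ by \eqref{eq:V}. If $\xi\in\sigma$, the unit $R_{\{0\}}\to e_\sigma$ is a $\xi$-equivalence. Indeed, for $t\le0$ the half-space contains both supports, and for $t>0$ both sides vanish. By Lemma \ref{lem:dir}, $F\to F*e_\sigma$ is then a $\xi$-equivalence for all $\xi\in\sigma$, and it is an equivalence exactly when $F\in\Dc_\sigma$.

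Let $(F_\sigma)\in\lim\Dc_\sigma$, and let $\xi\in\tau^\circ$ with $\tau\in\Sigma$. The diagram $\sigma\mapsto\Gamma_c(\{\xi\ge t\},F_\sigma)$ vanishes unless $\sigma\supseteq\tau$, and its maps between cones containing $\tau$ are equivalences. So it is right Kan extended from $\tau$. Hence the projection from the limit of the family to $F_\sigma$ is a $\xi$-equivalence whenever $\xi\in\sigma$. The limit also lies in $\Dc_\Sigma$.

By Lemma \ref{lem:dir}, it follows that the unit and counit of the adjunction between $\Dc_\Sigma$ and $\lim\Dc_\sigma$ are equivalences. Applied to the family $(e_\sigma)$, the same statement shows that $F\to F*e_\Sigma$ is an equivalence exactly when $F\in\Dc_\Sigma$. Since $\dir(R_{\{0\}})=N_\RR$, we have $e_\Sigma\simeq R_{\{0\}}$ exactly when $\Sigma$ is complete.

We have also shown that $\dir(z_\sigma)\subseteq\sigma^\circ$, and that $z_\sigma\to e_\sigma\leftarrow R_{\{0\}}$ are $\xi$-equivalences for $\xi\in\sigma^\circ$. So $\mathcal Rz_\sigma$ is the constant sheaf on $\{(x,\xi):\xi\in\sigma^\circ,\ \xi(x)\le0\}$. Now apply \eqref{eq:inv} and \eqref{eq:V}.
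\end{proof}

\begin{lem}\label{lem:D}
Fix a cone $\sigma$.
\begin{enumerate}
\item For $F\in\Dc_\sigma$ and $B$ convex and open, the restriction $F(B+\gamma)\to F(B)$ is an equivalence.
\item The sheaves $R_U$, with $U$ open and $\gamma$-invariant, generate $\Dc_\sigma$ as a localizing subcategory. In particular $\Dc_\sigma$ is stable under $F\mapsto F_U$ and $F\mapsto F_{V\setminus U}$ for such $U$.
\item For a face $\tau$, the left and right adjoints of $\Dc_\tau\subseteq\Dc_\sigma$ are
\[
F*e_\tau\simeq\colim_kT_{-ku}F,\qquad \iHom(e_\tau,F)\simeq\lim_kT_{ku}F .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $U$ be open and $\gamma$-invariant, possibly empty, and let $\xi\notin\sigma$. Choose $w\in\gamma$ with $\xi(w)<0$. Each line parallel to $w$ meets $(V\setminus U)\cap\{\xi\ge t\}$ in a closed half-line or not at all. So $R_{V\setminus U}\in\Dc_\sigma$, and hence $R_U\in\Dc_\sigma$.

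For $\xi\in\sigma$, a half-space $\{\xi\ge t\}$ contains $B$ exactly when it contains $B+\gamma$. By \eqref{eq:V}, the map $R_B\to R_{B+\gamma}$ is a $\xi$-equivalence, so it identifies $R_{B+\gamma}$ with $R_B*e_\sigma$. This proves (1). It also proves (2), since the $R_B$ generate $\Shv(V)$ and $R_U\otimes R_{U'}=R_{U\cap U'}$. Part (3) follows from $e_\tau=\colim_kT_{-ku}e_\sigma$.
\end{proof}

\subsection{Polyhedral stratifications}

\begin{defn}
A \emph{periodic arrangement} $\Hc$ consists of the hyperplanes $\{v=k\}$, where $k\in\ZZ$ and $v$ runs through a finite subset of $N\setminus\{0\}$. It divides $V$ into relatively open convex \emph{cells}, ordered by $S\le S'$ if $S\subseteq\overline{S'}$. Let $\Cons_\Hc$ be the category of sheaves that are constant on every cell. A sheaf is \emph{polyhedral} if it lies in some $\Cons_\Hc$. We write $\Hc_\Sigma$ for the arrangement defined by the $v_\rho$.
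\end{defn}

Any finite set of rational affine hyperplanes is contained in a periodic arrangement with bounded cells.

\begin{rec}[{Exodromy; \cite[Theorem 3.4]{CJ}, \cite[Section 4.4]{BH}}]\label{rec:exo}
The category $\Cons_\Hc$ is closed under limits and colimits in $\Shv(V)$, and taking stalks identifies it with functors on the poset of cells. If $B$ is a convex open neighborhood of $x$ that meets only hyperplanes through $x$, then $F(B)\simeq F_x$. If the cells are bounded, the compact objects are the sheaves with compact support and perfect stalks. In particular, by refining $\Hc$, sections over a bounded rational open polytope preserve colimits on $\Cons_\Hc$.
\end{rec}

\begin{lem}\label{lem:stalk}
Let $F\in\Dc_\sigma\cap\Cons_\Hc$, and let $w\in\gamma^\circ$ be parallel to no hyperplane of $\Hc$.
\begin{enumerate}
\item If $y$ lies in an open cell, then $F(y+\gamma^\circ)\simeq F_y$.
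\item For any $x$ and all small $\epsilon>0$, we have $F_{x-\epsilon w}\simeq F_x$ and $F_{x+\epsilon w}\simeq F(x+\gamma^\circ)$.
\item For a sector $U$, the functor $F\mapsto F(U)$ preserves colimits on $\Dc_\sigma\cap\Cons_\Hc$.
\end{enumerate}
\end{lem}
\begin{proof}
For a convex open neighborhood $B$ of $y$, we have $(B\cap(y+\gamma^\circ))+\gamma=y+\gamma^\circ$. So Lemma \ref{lem:D}(1) gives
\[
F(y+\gamma^\circ)\xrightarrow{\ \simeq\ }F(B\cap(y+\gamma^\circ)).
\]
Taking $B$ to be the open cell containing $y$ proves (1). It also shows that the tower $F(x+\epsilon w+\gamma^\circ)$ is constant for small $\epsilon$. Its limit is $F(x+\gamma^\circ)$, which gives the second half of (2). For the first half, take a small ball $B$ about $x$ and $y=x-\epsilon w\in B$. Then $B\cap(y+\gamma^\circ)$ is a small convex neighborhood of $x$, and $y$ lies in an open cell.

For (3), note that $\overline U$ is the sum of a polytope and $\gamma$. So $U=B+\gamma$, where $B$ is the intersection of $U$ with a large open cube. Apply Lemma \ref{lem:D}(1) and Recollection \ref{rec:exo}.
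\end{proof}

\subsection{The two comparison functors}

\begin{construction}[The functor $\kappa$]\label{con:kappa}
We follow \cite[Section 4.3]{BH}. Extend $Z\mapsto\omega_Z$ to presheaves on the poset of points and full-dimensional polyhedra. Pass to modules over the idempotent algebra $\sigma^\vee$, and restrict to the translates $m+\sigma^\vee$ with $m\in L_\sigma$. This gives colimit-preserving symmetric monoidal functors
\[
\kappa_\sigma:\Qc_\sigma\to\Dc_\sigma,\qquad P_m\mapsto\omega_{m+\sigma^\vee}.
\]
They are natural for all inclusions $\sigma'\subseteq\sigma$ with $L_\sigma\subseteq L_{\sigma'}$, and compatible with the functor $m\mapsto\omega_{\{m\}}$ on $M$. By Recollection \ref{rec:qcoh} and Proposition \ref{prop:glue}, their limit is a symmetric monoidal functor
\[
\kappa:\QCoh(\Xc_\Sigma)\to\Dc_\Sigma .
\]
It commutes with pullback along subdivisions, and it is linear over $\Fun(M,\Mod_R)$, which acts on sheaves by translation. Since $\kappa_\sigma$ sends $\Oc_\tau=\colim_kP_{-ku}$ to $e_\tau$, we have $\kappa(\Oc_\sigma)=e_\sigma$, and $\kappa$ restricts to $\kappa_\sigma$ on $\Qc_\sigma$.
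\end{construction}

\begin{prop}\label{prop:ff}
The functor $\kappa$ is fully faithful.
\end{prop}
\begin{proof}
It suffices to treat $\kappa_\sigma$. It lands in $\Dc_\sigma\cap\Cons_{\Hc_\sigma}$, and sends the $P_m$ to compact objects there by Lemma \ref{lem:stalk}(3). Let $B$ be the intersection of $m+\gamma^\circ$ with a small ball about $m$. By Lemma \ref{lem:D}(1),
\[
\map(\omega_{m+\gamma},\omega_{m'+\gamma})\simeq R_{m'+\gamma^\circ}(B).
\]
This is free of rank one on the canonical map if $m\ge m'$, and zero otherwise. So $\kappa_\sigma$ is fully faithful on compact generators, and hence everywhere.
\end{proof}

\begin{construction}[The functor $\Psi$]\label{con:psi}
The functor $\kappa$ makes $\Dc_\Sigma$ a module over $\QCoh(\Xc_\Sigma)$. By Remark \ref{rem:lift}, there is a unique linear colimit-preserving functor
\[
\Psi:\Dc_\Sigma\to\QCoh(\Xc_\Sigma)\qquad\text{with}\qquad\Gamma(\Xc_\Sigma,\Psi F)\simeq F_0[-n].
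\]
Linearity gives $\Psi(F*e_\sigma)\simeq\Psi F\otimes\Oc_\sigma$, so $\Psi$ is the limit of its restrictions $\Dc_\sigma\to\Qc_\sigma$. Tensoring with $P_{-m}$ shows that, for $m\in L_\sigma$,
\begin{equation}\label{eq:psi}
(\Psi F|_\sigma)_m\simeq(F*e_\sigma)_m[-n]\simeq\Gamma_c(m-\gamma^\circ,F).
\end{equation}
Let $K$ be the right adjoint of $\Psi$. It sends $\Qc_\sigma$ into $\Dc_\sigma$.
\end{construction}

The object $\Psi(R_V[n])$ lies in $\Qc_{\{0\}}$, so it is the constant functor with value $R$. If $U$ is open and $\gamma$-invariant, the map $R_U\to R_V$ and \eqref{eq:psi} therefore give
\begin{equation}\label{eq:psiU}
\Psi(R_U[n])\simeq R\langle U\rangle\in\Qc_\sigma .
\end{equation}
We put $\omega_{\Xc_\Sigma}=\Psi(e_\Sigma)$. On the chart of $\sigma$ it is the boundary ideal $R\langle\gamma^\circ\rangle$, which over a field is the canonical module \cite[Theorem 6.3.5]{BrH}. By linearity,
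\begin{equation}\label{eq:psikappa}
\Psi\kappa(\Ec)\simeq\Ec\otimes\omega_{\Xc_\Sigma}.
\end{equation}

\section{Singular support}

We first show that the singular support condition is compatible with convolution, which reduces our questions to a single cone. We then prove the orthogonality statements, and deduce Theorems \ref{A} and \ref{B}.

\subsection{Singular support and convolution}

\begin{defn}\label{def:ss}
For a polyhedral sheaf $F$, a point $x\in V$ and $\xi\in N_\RR$, put
\[
\mu_{x,\xi}(F)=\Gamma_c(B\cap\{\xi\ge\xi(x)\},F),
\]
where $B$ is a sufficiently small open ball about $x$. Let $\Ss_\xi(F)\subseteq V$ be the closure of $\{x:\mu_{x,\xi}(F)\ne0\}$. Let $\Cc_\Sigma$ be the category of polyhedral sheaves $F$ such that
\[
\Ss_\xi(F)\subseteq L_\tau\ \text{ for }\xi\in\tau^\circ,\ \tau\in\Sigma,\qquad
\Ss_\xi(F)=\emptyset\ \text{ for }\xi\notin|\Sigma| .
\]
Equivalently, $\mu_{x,\xi}(F)=0$ whenever $(x,-\xi)\notin\Lambda_\Sigma$. Put $\Shv_{\Lambda_\Sigma}(V)=\Cc_\Sigma\cap\Cons_{\Hc_\Sigma}$.
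\end{defn}

The module $\mu_{x,\xi}(F)$ is the stalk at $-\xi$ of the Fourier--Sato transform of the conic model of $F$ at $x$. So $\Shv_{\Lambda_\Sigma}(V)$ is the category defined in \cite[Section 5.1]{BH}. We will see that it equals $\Cc_\Sigma$. On $\Cons_\Hc$, the functor $\mu_{x,\xi}$ has a finite filtration by shifted stalk functors. Hence $\Cc_\Sigma\cap\Cons_\Hc$ is presentable, and closed under limits and colimits in $\Shv(V)$.

Suppose that $\Hc$ has bounded cells. For a cell $S$, let $S^\xi$ be the cell whose closure is the face of $\overline S$ on which $\xi$ is minimal. For a cell $A$, the set $Y_A=\bigcup\{S:S^\xi=A\}$ is locally closed, and it is empty unless $\xi$ is constant on $A$. Put
\[
\nu_{A,\xi}(F)=\Gamma_c(Y_A,F).
\]

\begin{lem}\label{lem:push}
Let $f:V\to V'$ be induced by a surjection of lattices, and let $\Hc$ have bounded cells. There is a periodic arrangement $\Hc'$ with $f_!\Cons_\Hc\subseteq\Cons_{\Hc'}$. Let $F\in\Cons_\Hc$, $z\in V'$ and $\xi=\xi'\circ f$. Then $\mu_{z,\xi'}(f_!F)$ has a finite filtration with graded pieces
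\[
\bigoplus_{\dim A=d,\ z\in f(\overline A)}\nu_{A,\xi}(F),\qquad 0\le d\le n .
\]
\end{lem}
\begin{proof}
Up to lattice translation there are finitely many sets $f(S)$, so they are unions of cells of some $\Hc'$. The sheaf $F$ has a finite filtration by direct sums of sheaves $E_S$, and $f_!E_S$ is a shift of $E_{f(S)}$. This proves the first claim.

Put $t=\xi'(z)$. Choose a ball $B$ about $z$ which meets $f(\overline S)$ only if $z\in f(\overline S)$, and put $O=f^{-1}(B)$. By base change, $\mu_{z,\xi'}(f_!F)=\Gamma_c(O\cap\{\xi\ge t\},F)$. Let $Y$ be the union of the cells $S$ such that $z\in f(\overline S)$ and $\xi\ge t$ on $S$. It is locally closed, and $Y\cap O$ is closed in $O\cap\{\xi\ge t\}$.

Suppose that $S$ meets $O$ and is not contained in $Y$. Join a point of $\overline S\cap f^{-1}(z)$ to a point of $S$ where $\xi<t$. This segment shows that $\xi<t$ somewhere on $S\cap O$, so $S$ contributes nothing by \eqref{eq:V}. For $S\subseteq Y$, the map $\Gamma_c(S\cap O,F)\to\Gamma_c(S,F)$ is an equivalence. Hence
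\[
\mu_{z,\xi'}(f_!F)\simeq\Gamma_c(Y\cap O,F)\simeq\Gamma_c(Y,F).
\]
Now $Y$ is the union of the $Y_A$ with $z\in f(\overline A)$. For $S\subseteq Y$, the closure of $S^\xi$ is $\overline S\cap\{\xi=t\}$, so $S\mapsto S^\xi$ preserves the order on the cells of $Y$. Filtering $Y$ by $\dim S^\xi$ gives the result.
\end{proof}

\begin{prop}\label{prop:estimate}
Let $F$ and $G$ be polyhedral.
\begin{enumerate}
\item The sheaf $F*G$ is polyhedral, and $\Ss_\xi(F*G)$ lies in the closure of $\Ss_\xi(F)+\Ss_\xi(G)$.
\item If $\Ss_\xi(F)=\emptyset$, then $\xi\notin\dir(F)$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\Hc$ with bounded cells such that $F,G\in\Cons_\Hc$. We claim that $\nu_{A,\xi}(F)\ne0$ implies $A\subseteq\Ss_\xi(F)$. Otherwise take a counterexample $A$ of maximal dimension, and a point $x\in A\setminus\Ss_\xi(F)$. Lemma \ref{lem:push} for $f=\mathrm{id}$ gives $\mu_{x,\xi}(F)\simeq\nu_{A,\xi}(F)\ne0$, a contradiction.

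(1) For the product arrangement and the form $(\xi,\xi)$, we have $Y_{A\times A'}=Y_A\times Y_{A'}$. So
\[
\nu_{A\times A',(\xi,\xi)}(F\boxtimes G)\simeq\nu_{A,\xi}(F)\otimes\nu_{A',\xi}(G).
\]
Apply the claim, and Lemma \ref{lem:push} for the addition map.

(2) All $\nu_{A,\xi}(F)$ vanish, by the claim. Let $h(S)$ be the minimum of $\xi$ on $\overline S$. By periodicity there is $\delta>0$ such that $S\le S'$ implies $h(S')=h(S)$ or $h(S')\le h(S)-\delta$. By \eqref{eq:V}, $\Gamma_c(\{\xi\ge t\},F)\simeq\Gamma_c(W,F)$, where $W$ is the union of the cells with $h\ge t$. This set is exhausted by the relatively open unions $W_k$ of the cells with $t\le h<t+k\delta$. Within $W_{k+1}\setminus W_k$, the relation $S\le S'$ forces $h(S)=h(S')$, and hence $S^\xi\le S'^\xi$. So $\Gamma_c(W_{k+1}\setminus W_k,F)$ has a finite filtration by sums of the $\nu_{A,\xi}(F)$, and vanishes. Thus $\Gamma_c(W,F)=\colim_k\Gamma_c(W_k,F)=0$.
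\end{proof}

\begin{cor}\label{cor:closed}
The category $\Cc_\Sigma$ is a symmetric monoidal subcategory of $\Dc_\Sigma$ containing the image of $\kappa$. We have $\Cc_\Sigma\cap\Dc_\sigma=\Cc_\sigma$ and $\Cc_\Sigma\simeq\lim_{\Sigma^\op}\Cc_\sigma$.
\end{cor}
\begin{proof}
Proposition \ref{prop:estimate}(2) gives $\Cc_\Sigma\subseteq\Dc_\Sigma$. Since each $L_\tau$ is a closed subgroup, part (1) shows that $\Cc_\Sigma$ is closed under convolution. By \eqref{eq:V}, $\mu_{x,\xi}(e_\sigma)\ne0$ exactly when $x\in\gamma$, $\xi\in\sigma$ and $\xi(x)=0$. If $\xi\in\tau^\circ$, this forces $x\in\tau^\perp$. Hence $\omega_{m+\gamma}\in\Cc_\sigma\cap\Cons_{\Hc_\sigma}$ for $m\in L_\sigma$. Taking colimits and finite limits, we see that $\Cc_\Sigma$ contains the image of $\kappa$, and in particular $e_\Sigma$. Finally, part (1) shows that $F*e_\sigma\in\Cc_\sigma$ for $F\in\Cc_\Sigma$. The remaining claims follow from Proposition \ref{prop:glue}.
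\end{proof}

\subsection{Orthogonality away from the lattice}

\begin{prop}\label{prop:local}
Suppose that $\dim\sigma=n$. Let $F\in\Cc_\sigma$, and let $G\in\Dc_\sigma$ have compact support disjoint from $L_\sigma$. Then $\map(G,F)=0$ and $\map(F,G)=0$.
\end{prop}
\begin{proof}
Say $F\in\Cons_\Hc$. Choose a basis of $N_\RR$ contained in $\sigma$, and cut $G$ by finitely many half-spaces $\{v>a\}$ with $v$ in this basis. By Lemma \ref{lem:D}(2), the pieces stay in $\Dc_\sigma$. By compactness, we may thus assume that the support of $G$ lies in an open ball $B$ about a point $x$, where $B$ misses $L_\sigma$ and meets only hyperplanes through $x$.

Let $F'$ be the sheaf on $V$ that agrees with $F$ on $B$ and is constructible for the hyperplanes through $x$. Replacing $F$ by $F'$ changes neither mapping spectrum. A dilation about $x$ identifies any germ of $F'$ with a germ of $F$ at a point of $B$. Since $B$ misses $L_\sigma$, it follows that $\Ss_\xi(F')=\emptyset$ both for $\xi\in\sigma^\circ$ and for $\xi\notin\sigma$. By Propositions \ref{prop:estimate}(2) and \ref{prop:glue}, $F'$ is a finite limit of objects of the categories $\Dc_\tau$, with $\tau$ a proper face.

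For such a face $u\ne0$, so the supports of $T_{\pm ku}G$ eventually leave every bounded set. By Lemma \ref{lem:D}(3), both adjoints of $\Dc_\tau\subseteq\Dc_\sigma$ kill $G$. So $G$ is left and right orthogonal to $\Dc_\tau$.
\end{proof}

\begin{prop}\label{prop:orth}
Let $\sigma$ be any cone of $\Sigma$. Let $F\in\Cc_\sigma$, and let $G\in\Dc_\sigma$ be polyhedral.
\begin{enumerate}
\item If $G$ is supported in a translate of $-\gamma$ and $G_m=0$ for all $m\in L_\sigma$, then $\map(G,F)=0$.
\item If $G$ is supported in a translate of $\gamma$ and $G(m+\gamma^\circ)=0$ for all $m\in L_\sigma$, then $\map(F,G)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Pullback along $V\to V/\sigma^\perp$ is fully faithful, and by Lemma \ref{lem:D}(2) it identifies the two categories $\Dc_\sigma$. A sheaf is polyhedral if its pullback is, as one sees by restricting to a rational complement. For $\xi\in\RR\sigma$, pullback changes $\mu_{x,\xi}$ only by a shift. So we may assume that $\dim\sigma=n$. Then $L_\sigma/M$ is finite.

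Choose $w$ as in Lemma \ref{lem:stalk} for $G$, and choose $v\in\sigma^\circ$. Since $e_\sigma=\colim_{\epsilon\to0}T_{\epsilon w}e_\sigma$, we have
\[
G\simeq G*e_\sigma\simeq\colim_{\epsilon\to0}T_{\epsilon w}G,\qquad
G\simeq\iHom(e_\sigma,G)\simeq\lim_{\epsilon\to0}T_{-\epsilon w}G .
\]
In case (1), Lemma \ref{lem:stalk}(2) shows that $G'=T_{\epsilon w}G$ vanishes near $L_\sigma$ for all small $\epsilon$. The bound on $\epsilon$ is uniform by periodicity. Now $G'=\colim_kG'_{\{v>-k\}}$, and each term is an object of $\Dc_\sigma$ with compact support disjoint from $L_\sigma$. Apply Proposition \ref{prop:local}.

In case (2), the same lemma shows that $G'=T_{-\epsilon w}G$ vanishes near $L_\sigma$. Write $G'=\lim_kG'_{\{v\le k\}}$ and apply Proposition \ref{prop:local} again.
\end{proof}

\subsection{Compact objects and coherent sheaves}

\begin{lem}\label{lem:K}
We have $K(I_m(E))\simeq E_{m-\gamma}[n]$. For $\Ec\in\Qc_\sigma$, the sheaf $K\Ec$ lies in $\Cc_\sigma\cap\Cons_{\Hc_\sigma}$, and the counit $\Psi K\Ec\to\Ec$ is an equivalence. If $\Ec$ vanishes outside $\{m\le c\}$, then $K\Ec$ is supported in $c-\gamma$.
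\end{lem}
\begin{proof}
Let $j$ be the inclusion of $m-\gamma^\circ$. On $\Shv(V)$, the functor $\Gamma_c(m-\gamma^\circ,-)$ has right adjoint $E\mapsto j_*E[n]=E_{m-\gamma}[n]$, and the counit is an equivalence. By Proposition \ref{prop:glue} this sheaf is a shift of $E\otimes T_mz_\sigma$, so it lies in $\Cc_\sigma\cap\Cons_{\Hc_\sigma}$. The first claim now follows from \eqref{eq:psi}.

By \eqref{eq:psiU}, $\Psi(E_{m-\gamma}[n])$ is constant on $\{m'\le m\}$ and zero elsewhere. The counit for $I_m(E)$ is an equivalence in weight $m$, and hence in all weights. For general $\Ec$, write $\Ec$ as a limit of objects $I_m(E)$, as in Section \ref{sec:graded}. The remaining claims follow, because $K$ preserves limits and stalks preserve limits on $\Cons_{\Hc_\sigma}$.
\end{proof}

\begin{thm}\label{thm:affine}
We have $\Cc_\sigma\subseteq\Cons_{\Hc_\sigma}$. The category $\Cc_\sigma$ is compactly generated, its compact objects lie in $K(\Qc_\sigma)$, and $\Psi$ restricts to an equivalence $\Cc_\sigma^\omega\simeq\Coh(\Xc_\sigma)$.
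\end{thm}
\begin{proof}
Fix $\Hc\supseteq\Hc_\sigma$ and put $\Cc=\Cc_\sigma\cap\Cons_\Hc$. The inclusion $\Cc\subseteq\Dc_\sigma$ has a left adjoint $\wf$. By Lemma \ref{lem:stalk}(3), $\wf(R_U)$ is compact for every sector $U$. By parts (1) and (2) of that lemma, the objects $\wf(T_xe_\sigma)$ with $x$ rational generate $\Cc$.

Let $G=T_xz_\tau$, with $x$ rational and $\tau$ a face of $\sigma$. We claim that $\wf G\simeq K\Psi G$. The sheaf $G$ lies in $\Dc_\tau$ and is supported in $x-\tau^\vee$. Let $C$ be the fiber of the unit $G\to K\Psi G$. Lemma \ref{lem:K}, applied to $\tau$, shows that $K\Psi G\in\Cc$. It also shows that $C$ is a polyhedral object of $\Dc_\tau$, supported in a translate of $-\tau^\vee$, with $\Psi C=0$. By \eqref{eq:psi}, the stalks of $C$ on $L_\tau$ vanish. For $F\in\Cc$, Lemma \ref{lem:D}(3) gives
\[
\iHom(e_\tau,F)\simeq\lim_kT_{ku}F\in\Cc\cap\Dc_\tau\subseteq\Cc_\tau .
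\]
Hence Proposition \ref{prop:orth}(1), applied to $\tau$, yields
\[
\map(C,F)\simeq\map(C,\iHom(e_\tau,F))=0 .
\]
This proves the claim.

The functor $K$ is fully faithful on $\Qc_\sigma$, so $K(\Qc_\sigma)$ is a thick subcategory on which $\Psi$ is fully faithful. Since $T_xe_\sigma$ is filtered by the $T_xz_\tau$, this subcategory contains the generators $\wf(T_xe_\sigma)$, and therefore all of $\Cc^\omega$. In particular the generators lie in $\Cons_{\Hc_\sigma}$, so $\Cc\subseteq\Cons_{\Hc_\sigma}$. As $\Hc$ was arbitrary, $\Cc=\Cc_\sigma$.

Finally, $\Psi\wf\simeq\Psi$ on $\Dc_\sigma$, because $K(\Qc_\sigma)\subseteq\Cc$. By \eqref{eq:psiU}, $\Psi(\Cc^\omega)$ is the thick subcategory generated by the $R\langle U\rangle$ for sectors $U$. This is $\Coh(\Xc_\sigma)$ by Theorem \ref{thm:coh}.
\end{proof}

\begin{thm}\label{thm:global}
We have $\Cc_\Sigma=\Shv_{\Lambda_\Sigma}(V)$. This category is compactly generated, and $\Psi$ restricts to an equivalence $\Cc_\Sigma^\omega\simeq\Coh(\Xc_\Sigma)$. Thus $\Shv_{\Lambda_\Sigma}(V)\simeq\IndCoh(\Xc_\Sigma)$. The functor $\kappa$ preserves compact objects.
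\end{thm}
\begin{proof}
Every $F\in\Cc_\Sigma$ is the finite limit of the $F*e_\sigma\in\Cc_\sigma$. So it lies in $\Cons_{\Hc_\Sigma}$, by Theorem \ref{thm:affine}. The inclusion $\Cc_\Sigma\subseteq\Cons_{\Hc_\Sigma}$ preserves limits and colimits. Its left adjoint therefore carries compact generators to compact generators.

The functor $-*e_\sigma$ preserves compact objects, since its right adjoint preserves colimits. Conversely, if all $F*e_\sigma$ are compact, then so is $F$, since the limit in Corollary \ref{cor:closed} is finite. Hence
\[
\Cc_\Sigma^\omega\simeq\lim_{\Sigma^\op}\Cc_\sigma^\omega\xrightarrow[\ \Psi\ ]{\ \simeq\ }\lim_{\Sigma^\op}\Coh(\Xc_\sigma)\simeq\Coh(\Xc_\Sigma).
\]
The last assertion holds because each $\omega_{m+\gamma}$ is compact in $\Cc_\sigma$.
\end{proof}

The two formulas in Theorem \ref{B} are \eqref{eq:psi} and \eqref{eq:psikappa}.

\subsection{The image of \texorpdfstring{$\kappa$}{kappa}}

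\begin{lem}\label{lem:below}
If $F\in\Cc_\sigma$ is supported in a translate of $\gamma$, then $F$ lies in the image of $\kappa_\sigma$.
\end{lem}
\begin{proof}
Say $F$ is supported in $c+\gamma$ with $c\in L_\sigma$. Let $\Ec$ be the value on $F$ of the right adjoint of $\kappa_\sigma$, so that $\Ec_m=F(m+\gamma^\circ)[-n]$. By Lemma \ref{lem:D}(1), $\Ec_m$ depends only on the germ of $F$ at $m$, so it vanishes unless $m\ge c$. Then $\Ec$ is a colimit of objects $E\otimes P_m$ with $m\ge c$, and $\kappa_\sigma\Ec$ is supported in $c+\gamma$. Since $\kappa_\sigma$ is fully faithful, the cofiber $G\in\Cc_\sigma$ of $\kappa_\sigma\Ec\to F$ satisfies the hypotheses of Proposition \ref{prop:orth}(2). Thus $\map(G,G)=0$.
\end{proof}

\begin{thm}\label{thm:image}
Statements (1)--(3) of Theorem \ref{A} hold.
\end{thm}
\begin{proof}
(1) The functor $\kappa$ preserves dualizable objects. Conversely, let $F\in\Cc_\Sigma$ be dualizable and put $F_\sigma=F*e_\sigma$. For $G\in\Dc_\sigma\cap\Cons_{\Hc_\sigma}$,
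\[
\map(F_\sigma,G)\simeq(F_\sigma^\vee*G)(\gamma^\circ)[-n].
\]
By Lemma \ref{lem:push}, the sheaves $F_\sigma^\vee*G$ are all constructible for a single arrangement. So this functor of $G$ preserves colimits, by Lemma \ref{lem:stalk}(3). Choose $w\in M\cap\gamma^\circ$ and write $F_\sigma=\colim_k(F_\sigma)_{\gamma^\circ-kw}$. Then $F_\sigma$ is a retract of one term, so Lemma \ref{lem:below} applies. Hence $F=\lim F_\sigma$ has the form $\kappa\Ec$. The unit $e_\Sigma$ is compact, so $F$ is compact. Thus $\Ec$ is compact, and so perfect. The statement about generation follows from Lemma \ref{lem:rigid}.

Now suppose that $\Sigma$ is complete, so that the cells of $\Hc_\Sigma$ are bounded. If $F$ is dualizable, then $\map(F,G)\simeq\map(R_{\{0\}},F^\vee*G)$ preserves colimits in $G\in\Cons_{\Hc_\Sigma}$. So $F$ has compact support and perfect stalks, by Recollection \ref{rec:exo}. Conversely, such an object $F$ of $\Cc_\Sigma$ is compact, and each $F*e_\sigma$ is supported in a translate of $\sigma^\vee$. As above, $F=\kappa\Ec$ with $\Ec$ perfect.

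(2) The functor $\kappa$ is an equivalence exactly when every $\kappa_\sigma:\Qc_\sigma\to\Cc_\sigma$ is. Suppose that $\sigma$ is smooth. Given a rational $x$, choose $m\in L_\sigma$ with $v_\rho(m)=\lfloor v_\rho(x)\rfloor$ for all rays $\rho$ of $\sigma$. Then $R\langle x+\gamma^\circ\rangle=R\langle m+\gamma^\circ\rangle$. By Theorem \ref{thm:affine}, the generator $\wf(T_xe_\sigma)$ is equivalent to $T_me_\sigma=\kappa_\sigma P_m$. So $\kappa_\sigma$ is essentially surjective.

Conversely, suppose that $\kappa_\sigma$ is an equivalence. By Theorem \ref{thm:affine} and \eqref{eq:psikappa}, the coherent object $J_{\sigma,0}$ has the form $\Ec\otimes R\langle\gamma^\circ\rangle$ with $\Ec$ perfect. Base change to a residue field $k$ of $\pi_0R$. The ring $k[M_\sigma\cap\gamma]$ is Cohen--Macaulay with canonical module $k\langle\gamma^\circ\rangle$ \cite[Theorem 6.3.5]{BrH}, and a canonical module has finite injective dimension. So the residue field at the origin has finite injective dimension. The local ring at the origin is therefore regular, and $\sigma$ is smooth.

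(3) The category $\Shv_{\Lambda_\Sigma}(V)$ is closed under limits and colimits. The image of $\kappa$ contains the objects $E\otimes T_mz_\sigma$, and hence the objects $K(I_m(E))$. So its closure contains $K(\Qc_\sigma)$. It then contains $\Cc_\sigma$ by Theorem \ref{thm:affine}, and $\Cc_\Sigma$ by Corollary \ref{cor:closed}.
\end{proof}

\begin{rem}
The singular supports of the $\omega_{m+\sigma^\vee}$ cover $\Lambda_\Sigma$. So for a singular fan, no singular support condition cuts out the image of $\kappa$.
\end{rem}

\subsection{Convolution and the \texorpdfstring{$!$}{!}-tensor product}

Choose a smooth subdivision of $\widehat\Sigma$. It gives a smooth stacky fan $\Sigma'$ and a toric resolution $\pi:\Xc_{\Sigma'}\to\Xc_\Sigma$. We use primes for the objects attached to $\Sigma'$. The sheaf $\omega'=\omega_{\Xc_{\Sigma'}}$ is invertible. By Theorems \ref{thm:global} and \ref{thm:image}, coherent sheaves on $\Xc_{\Sigma'}$ are the perfect ones, so $\IndCoh(\Xc_{\Sigma'})=\QCoh(\Xc_{\Sigma'})$. Let $\otimes^!$ be the symmetric monoidal structure on this category obtained by transporting $\otimes$ along $-\otimes\omega'$.

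\begin{thm}\label{thm:tensor}
The functor $\pi_*$ preserves coherent sheaves, and the right adjoint
\[
\pi^!:\IndCoh(\Xc_\Sigma)\to\IndCoh(\Xc_{\Sigma'})
\]
of its ind-extension is fully faithful. There is a unique symmetric monoidal structure $\otimes^!$ on the source together with a symmetric monoidal refinement of $\pi^!$. The equivalence of Theorem \ref{thm:global} is symmetric monoidal for this structure, which is therefore independent of $\pi$.
\end{thm}
\begin{proof}
We have $\Dc_\Sigma=\Dc_{\Sigma'}$ and $\Lambda_\Sigma\subseteq\Lambda_{\Sigma'}$. So $\Cc_\Sigma$ is a symmetric monoidal subcategory of $\Cc_{\Sigma'}$, closed under limits and colimits. The left adjoint $\wf$ of the inclusion preserves compact objects.

By Construction \ref{con:kappa}, $\kappa'\pi^*\simeq\kappa$. By rigidity, $\pi_*$ preserves colimits and is $\QCoh(\Xc_\Sigma)$-linear. So the uniqueness in Construction \ref{con:psi} gives $\pi_*\Psi'\simeq\Psi$. Every quasi-coherent sheaf on $\Xc_\Sigma$ is a finite limit of objects of the $\Qc_\sigma$, so $K$ takes values in $\Cc_\Sigma$ by Lemma \ref{lem:K}. Thus
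\[
\Psi\wf\simeq\Psi\simeq\pi_*\Psi'\qquad\text{on }\Cc_{\Sigma'} .
\]
Under the equivalences of Theorem \ref{thm:global}, the functor $\wf$ on compact objects is therefore $\pi_*$, and the inclusion $\Cc_\Sigma\subseteq\Cc_{\Sigma'}$ is $\pi^!$. By \eqref{eq:psikappa}, the equivalence for $\Sigma'$ is $\kappa'^{-1}(-)\otimes\omega'$, which is symmetric monoidal from $*$ to $\otimes^!$. So $\pi^!$ is an equivalence onto a symmetric monoidal full subcategory. All the claims follow.
\end{proof}

\begin{rem}
Over a field of characteristic zero, $\pi^!$ is symmetric monoidal for the usual $!$-tensor product \cite{GR}, so that product is the one above. Full faithfulness of $\pi^!$ is an equivariant toric form, up to retracts, of the Bondal--Orlov localization statement. In characteristic zero, the non-equivariant statement is proved for klt type singularities in \cite{klt}.
\end{rem}

\section{Epilogue}

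\subsection{De-equivariantization}

Let $M'\subseteq M$ be a subgroup and $\TT'=\Spec R[M']$. The inclusion $M'\subseteq\widehat M$ gives a map $\Xc_\Sigma\to B\TT'$. Put
\[
\Yc=\Xc_\Sigma\times_{B\TT'}\Spec R,\qquad q:\Yc\to\Xc_\Sigma,\qquad p:V\to V/M' .
\]
Thus $\Yc$ is the quotient of $X_{\widehat\Sigma}$ by $\ker(\widehat\TT\to\TT')$. For $M'=M$ it is the toric stack of \cite{Kuw}. Singular support is local, so $\Shv_{\overline\Lambda_\Sigma}(V/M')$ consists of the sheaves $F$ with $p^*F\in\Cc_\Sigma$.

\begin{thm}\label{thm:noneq}
There is a symmetric monoidal equivalence
\[
\Shv_{\overline\Lambda_\Sigma}(V/M')\simeq\IndCoh(\Xc_\Sigma)\otimes_{\QCoh(B\TT')}\Mod_R .
\]
The functor $\kappa$ induces a fully faithful symmetric monoidal functor $\overline\kappa$ from $\QCoh(\Yc)$ to this category, which is an equivalence exactly when $\Sigma$ is smooth. If $R$ is a regular noetherian discrete ring, this category is equivalent to $\IndCoh(\Yc)$.
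\end{thm}
\begin{proof}
Let $\mathcal A=R[M']$, viewed as an algebra in $\QCoh(B\TT')=\Fun(M',\Mod_R)$. The base change $-\otimes_{\QCoh(B\TT')}\Mod_R$ is passage to $\mathcal A$-modules. Since $q$ is affine, it turns $\QCoh(\Xc_\Sigma)$ into $\QCoh(\Yc)$. It turns $\Shv(V)$ symmetric monoidally into $\Shv(V/M')$, with free functor $p_!$ and forgetful functor $p^*$. This is \cite[Theorem 6.1.5]{BH}, whose proof is descent along the covering $p$ and applies to any $M'$. Hence $\Shv_{\overline\Lambda_\Sigma}(V/M')=\Mod_{\mathcal A}(\Cc_\Sigma)$, and the first claim follows from Theorem \ref{B}.

The induced functor $\overline\kappa$ is fully faithful, and its image consists of the modules whose underlying object is in the image of $\kappa$. Every $F\in\Cc_\Sigma$ is a retract of $p^*p_!F=\bigoplus_{m\in M'}T_mF$. So $\overline\kappa$ is an equivalence exactly when $\kappa$ is.

Now let $R$ be discrete, regular and noetherian. Finitely generated modules over a polynomial ring over $R$ have finite projective dimension. So our coherent objects are the bounded complexes with coherent cohomology. Mapping out of such a complex preserves filtered colimits of uniformly bounded complexes. This is checked on the charts, which are quotients of affine schemes by diagonalizable groups.

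The objects $p_!F$ with $F\in\Cc_\Sigma^\omega$ are compact generators, and
\begin{equation}\label{eq:sum}
\map(p_!F,p_!F')\simeq\bigoplus_{m\in M'}\map(F,T_mF').
\end{equation}
The linear functor $\Psi$ induces $\overline\Psi:\Mod_{\mathcal A}(\Cc_\Sigma)\to\QCoh(\Yc)$ with $\overline\Psi p_!\simeq q^*\Psi$. For compact $F$ and $F'$,
\[
\map(q^*\Psi F,q^*\Psi F')\simeq\map\Bigl(\Psi F,\bigoplus_m\Psi T_mF'\Bigr)\simeq\bigoplus_m\map(\Psi F,\Psi T_mF'),
\]
since the summands are uniformly bounded. By Theorem \ref{thm:global}, $\overline\Psi$ is fully faithful on compact objects. Their image is the thick subcategory generated by $q^*\Coh(\Xc_\Sigma)$.

It remains to show that this contains every $\Ec\in\Coh(\Yc)$. The Koszul resolution of the identity of $\TT'$ resolves the diagonal of $\Yc\times_{\Xc_\Sigma}\Yc=\Yc\times\TT'$ by finitely many trivial bundles. So $\Ec$ lies in the thick subcategory generated by $q^*q_*\Ec$. The complex $q_*\Ec$ is bounded, and its cohomology sheaves are filtered unions of coherent sheaves. The restricted Yoneda functor $\QCoh(\Yc)\to\IndCoh(\Yc)$ is exact and preserves uniformly bounded filtered colimits. Hence, in $\IndCoh(\Yc)$, the object $\Ec$ lies in the localizing subcategory generated by $q^*\Coh(\Xc_\Sigma)$. Being compact, it lies in the thick subcategory generated by the same objects.
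\end{proof}

\subsection{An obstruction over the sphere spectrum}

Over $\Sph$, the sum in \eqref{eq:sum} can correspond to a product on the coherent side. For a singular fan the difference is visible in the cardinalities of homotopy groups.

\begin{thm}\label{thm:fail}
Let $\Sigma$ be an ordinary fan and $R=\Sph$.
\begin{enumerate}
\item Mapping spectra between compact objects of $\Shv_{\overline\Lambda_\Sigma}(V/M)$ have countable homotopy groups.
\item If $\Sigma$ is singular, there is $\Ec\in\Coh(X_\Sigma)$ such that $\pi_{-1}\map(\Ec,\Ec)$ is uncountable.
\item If $\Sigma$ is smooth, then $\IndCoh(X_\Sigma)=\QCoh(X_\Sigma)\simeq\Shv_{\overline\Lambda_\Sigma}(V/M)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Formula \eqref{eq:sum} holds over any $R$. Its summands are finite spectra, by Theorems \ref{thm:coh} and \ref{thm:global}. Countability passes to the thick closure.

(2) Let $\sigma$ be a singular cone. Write $\sigma^\vee\cap M=P\times\ZZ^r$, where the monoid $P$ has no nonzero units. The augmentation $\Sph[P]\to\Sph$ killing the nonconstant monomials, together with the identity of the torus factor, defines a section $s:\Spec\Sph\to X_\sigma\subseteq X_\Sigma$. Put $\Ec=s_*\Sph$. On each chart its underlying spectrum is $\Sph$ or $0$, so it is coherent by \cite[Proposition 7.2.4.17]{HA}. The spectrum $s^*s_*\Sph$ has as a retract the graded commutative ring spectrum
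\[
\mathsf B=\Sph\otimes_{\Sph[P]}\Sph=\bigoplus_{m\in P}\mathsf B_m .
\]
So $\prod_m[\mathsf B_m,\Sph^1]$ is a retract of $\pi_{-1}\map(\Ec,\Ec)$, and it suffices to find infinitely many nonzero factors. Each $\mathsf B_m$ is a finite spectrum by the normalized bar construction, since $m$ is a sum of nonzero elements of $P$ in only finitely many ways.

The rational homology of $\mathsf B$ is $H=\Tor^{\QQ[P]}(\QQ,\QQ)$. It is a graded commutative Hopf algebra whose coproduct $\Delta$ is dual to the composition product. Since $\QQ[P]$ is not regular at the origin, $H_2\neq H_1\cdot H_1$. Indeed, the quotient is the first Koszul homology of the local ring \cite[Sections 6.3 and 7.1]{Avr}. Choose $y\in H_2$ of some weight $m_0\ne0$, and a functional $\eta$ on $H_2$ concentrated in that weight, with $\eta(H_1\cdot H_1)=0$ and $c=\eta(y)\ne0$. Then $\partial=(\mathrm{id}\otimes\eta)\Delta$ is a derivation of $H$ with $\partial y=c$. Hence the $k$-th composition power of $\eta$ satisfies
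\[
\eta^k(y^k)=\pm\,\partial^k(y^k)=\pm\,k!\,c^k .
\]

As $\mathsf B_{m_0}$ is finite, after scaling we may represent $y$ and $\eta$ by maps $\Sph^2\to\mathsf B_{m_0}\to\Sph^2$. Then $c$ is a nonzero integer. Form the power $y^k$ in the ring $\mathsf B$, and the power $\eta^k$ in the ring $\map(\mathsf B,\Sph)=\map_{\Sph[P]}(\Sph,\Sph)$. We obtain maps
\[
\Sph^{2k}\xrightarrow{\ y^k\ }\mathsf B_{km_0}\xrightarrow{\ \eta^k\ }\Sph^{2k}
\]
whose composite has degree $\pm k!\,c^k$, since the degree can be computed rationally.

Let $\ell$ be an odd prime not dividing $c$, and take $k=\ell-1$. The degree is then prime to $\ell$. The class $\alpha_1:\Sph^{2\ell-2}\to\Sph^1$ has order $\ell$, so $\alpha_1\circ\eta^k\circ y^k\ne0$. Thus $[\mathsf B_{(\ell-1)m_0},\Sph^1]\ne0$ for infinitely many $\ell$.

(3) On a smooth chart, a coherent module becomes perfect after base change to $\ZZ$. So it has finite Tor-amplitude over the coordinate ring, and is perfect. Thus $\Coh(X_\Sigma)=\Perf(X_\Sigma)$, and Theorem \ref{thm:noneq} applies.
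\end{proof}

\begin{rem}
The proof shows that for a singular fan, no full subcategory of $\QCoh(X_\Sigma)$ containing $s_*\Sph$ is equivalent to $\Shv_{\overline\Lambda_\Sigma}(V/M)^\omega$. So the failure does not depend on the details of Definition \ref{def:coh}. The first formula of Theorem \ref{thm:noneq} is the replacement valid over every $R$.
\end{rem}

\section{Appendix}

\subsection{Constructibility is automatic}

Let $\Ss(F)\subseteq T^*V$ be the singular support of an arbitrary sheaf, defined as in \cite[Definition 5.1.2]{KS}. We use three standard facts. They hold with coefficients in $\Mod_R$ because the non-characteristic deformation lemma does \cite{RS}; see \cite[Section 2]{JT} and \cite[Sections 3 and 4]{Zha}.
\begin{enumerate}
\item[(a)] If $\phi$ is smooth and proper, and $d\phi(y)\notin\Ss(F)$ whenever $a\le\phi(y)<b$, then $F(\{\phi<b\})\to F(\{\phi<a\})$ is an equivalence.
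\item[(b)] Sheaves with singular support in a given closed conic set are closed under limits and colimits.
\item[(c)] For $U$ convex and open, $\Ss(R_U)$ consists of the $(x,-\xi)$ with $x\in\overline U$ and $\xi\ge\xi(x)$ on $U$.
\end{enumerate}

\begin{prop}\label{prop:KS}
A sheaf $F$ on $V$ lies in $\Shv_{\Lambda_\Sigma}(V)$ if and only if $\Ss(F)\subseteq\Lambda_\Sigma$.
\end{prop}
\begin{proof}
By (c), the sheaves $\omega_{m+\sigma^\vee}$ with $m\in L_\sigma$ have singular support in $\Lambda_\Sigma$. By (b) and Theorem \ref{A}(3), so does every object of $\Shv_{\Lambda_\Sigma}(V)$.

Conversely, suppose that $\Ss(F)\subseteq\Lambda_\Sigma$. Let $B$ be a ball about $x$ meeting only those hyperplanes of $\Hc_\Sigma$ that pass through $x$. If $y\in B\cap L_\sigma$, then $v_\rho(y)\in\ZZ$ for each ray $\rho$ of $\sigma$. This forces $v_\rho(y)=v_\rho(x)$, so $y-x\in\sigma^\perp$. Hence the differential of $|y-x|^2$ avoids $\Lambda_\Sigma$ on $B\setminus\{x\}$. By (a), $F(B)\to F_x$ is an equivalence for every such ball.

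Let $x'$ be close to $x$ and in the same cell. Choose such balls $B_1\subseteq B_2\subseteq B_3\subseteq B_4$, centered alternately at $x'$ and $x$, with $B_2$ independent of $x'$. The restrictions from $B_4$ to $B_2$ and from $B_3$ to $B_1$ are equivalences. By the two-out-of-six property, so is $F(B_2)\to F(B_1)\simeq F_{x'}$. Thus $F$ is locally constant on each cell, and $F\in\Cons_{\Hc_\Sigma}$.

Finally, let $(x,-\xi)\notin\Lambda_\Sigma$, put $t=\xi(x)$, and let $j$ be the inclusion of $\{\xi>t\}$. The definition of $\Ss(F)$ gives $F_{\{\xi\ge t\}}\simeq j_*j^*F$ near $x$. The modules $\Gamma_c(B\cap\{\xi\ge t\},F)$ form a constant system as $B$ shrinks, and their limit is the costalk of $F_{\{\xi\ge t\}}$ at $x$. Hence $\mu_{x,\xi}(F)\simeq i_x^!j_*j^*F=0$.
\end{proof}

\end{document}
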